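# An asymptotically unbiased information criterion for copula models with unbounded densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Copula models are commonly fitted by rank-based pseudo-likelihood and then compared by Akaike's criterion. Grønneberg and Hjort (2014) showed that the bias correction required by Akaike's argument is infinite for most popular families, and concluded that no such criterion exists for them. We determine the bias up to a bounded term, in every dimension. It is at most of order $\log n$, and in the Clayton model it equals $-\kappa\log n+O(1)$ with an explicit $\kappa>0$. We then construct a rank-based criterion with bias $O(1/\log n)$. The model may be misspecified, and the true copula is not subject to any smoothness or tail condition. Both results follow from general theorems on rank statistics whose scores are singular at the boundary of the unit cube.

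## 1 Introduction

The criterion of Akaike (1974) rests on a bias calculation. A maximized log-likelihood overestimates the expected log-likelihood of the fitted model. In regular parametric models the excess converges to a constant, which can be estimated and subtracted, even under misspecification (Takeuchi, 1976).

A family of copula densities $c_\theta$ is usually fitted by maximizing the pseudo-log-likelihood $\ell_n(\theta)=\sum_{i=1}^n\log c_\theta(\hat U_i)$, where the $\hat U_i$ are vectors of normalized ranks (Genest et al., 1995). Let $\hat\theta$ be the maximizer, $C$ the true copula and $M(\theta)=\int\log c_\theta\,dC$. A criterion in Akaike's sense is a statistic $\mathrm{IC}_n$ such that
$$
\mathbb E\,\mathrm{IC}_n-n\,\mathbb E M(\hat\theta)\to0 .\tag{1.1}
$$
First-order theory for statistics like $\ell_n(\theta)$ is well developed; see Ruymgaart et al. (1972), Chen and Fan (2005) and Berghaus et al. (2017). It leaves errors of order $o_P(\sqrt n)$, whereas (1.1) asks for an error of order $o(1)$.

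Grønneberg and Hjort (2014) carried out Akaike's argument for the pseudo-likelihood. The ranks produce additional correction terms, and these are infinite for densities that grow quickly near the boundary, a class containing most popular families. They therefore proposed an approximation to cross-validation instead. Ko and Hjort (2019) obtained a criterion for parametric margins, where no ranks are involved. The related bias of $\hat\theta$ has been studied by simulation (Kojadinovic and Yan, 2010; Dias, 2022). To our knowledge two questions have remained open: how large is the bias when the correction terms are infinite, and can (1.1) be achieved at all for these families?

We answer both. The bias equals a truncated integral of order at most $\log n$, up to a bounded term. In the Clayton model it tends to $-\infty$, so that the correct "penalty" is eventually negative. Nevertheless (1.1) can be achieved, with error $O(1/\log n)$, for a class of models that includes the Gaussian, Student, Clayton, Gumbel and Frank families.

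The proofs measure errors against powers of the distance to the boundary and treat a thin boundary layer separately, as Berghaus et al. (2017) do for the empirical copula process. The layer of width $1/n$ contributes a term of order one to the bias, and Taylor expansion does not apply there. We remove this term by estimating a polynomial approximation of $\log c_\theta$ without bias. That device comes from the estimation of nonsmooth functionals (Lepski et al., 1999; Cai and Low, 2011; Jiao et al., 2015; Wu and Yang, 2016). Unbiased rank estimators of polynomial moments are familiar from L-moments (Hosking, 1990; Serfling and Xiao, 2007), and the angular metric used below is standard in approximation theory (Ditzian and Totik, 1987).

Section 2 states the results on rank statistics. Section 3 applies them to model selection and to specific families. Section 4 contains the proofs, which draw on the auxiliary lemmas in Section 5.

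## 2 Bias of rank statistics with singular scores

Let $X_1,\dots,X_n$ be i.i.d. vectors in $\mathbb R^d$, $d\ge2$, with continuous margins $F_1,\dots,F_d$ and copula $C$. Put $U_{ij}=F_j(X_{ij})$. Let $R_{ij}$ be the rank of $X_{ij}$ among $X_{1j},\dots,X_{nj}$, and let $\hat U_{ij}=R_{ij}/(n+1)$. For $f:(0,1)^d\to\mathbb R$, define
$$
T_n(f)=\sum_{i=1}^nf(\hat U_i),\qquad B_n(f)=\mathbb E\,T_n(f)-n\int f\,dC .
$$
Write $g(t)=t(1-t)$, $g_j=g(u_j)$ and $g_*=g_*(u)=\min_jg(u_j)$. The letter $K$ denotes a constant whose value may change. In this section it depends only on $d$ and on the function $\chi$ fixed below.

**Condition 2.1.** The function $f$ is three times continuously differentiable, and
$$
[f]:=\max_{1\le|\alpha|\le3}\ \sup_{u\in(0,1)^d}|\partial^\alpha f(u)|\prod_{j=1}^d(g_jg_*)^{\alpha_j/2}<\infty .
$$

Such a function grows at most like $\log(1/g_*)$ (Lemma 5.2), so it is integrable under every copula. Let $\Gamma_{jk}(u)=\operatorname{Cov}\{\mathbf 1(U_{1j}\le u_j),\mathbf 1(U_{1k}\le u_k)\}$, and set
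$$
\mathcal Lf=\sum_j(1-2u_j)\,\partial_jf+\frac12\sum_{j,k}\Gamma_{jk}\,\partial_j\partial_kf,\qquad b_n(f)=\int_{\{g_*\ge1/n\}}\mathcal Lf\,dC .
$$
Since $|\Gamma_{jk}|\le(g_jg_k)^{1/2}$, we have $|\mathcal Lf|\le K[f]/g_*$. Terms of this kind, integrated over the whole cube, are the corrections that diverge in Grønneberg and Hjort (2014).

**Theorem 2.2 (Size of the bias).** *Under Condition 2.1, for every copula $C$ and every $n\ge4$,*
$$
|B_n(f)-b_n(f)|\le K[f],\qquad |b_n(f)|\le K[f]\log n .
$$

We now modify $T_n(f)$. Fix a smooth even function $\chi$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$. Substitute $u_j=\sin^2(\varphi_j/2)$ with $\varphi_j\in[0,\pi]$. For an integer $N$, define
$$
\Pi_Nf(u)=\sum_{l\in\mathbb Z^d}\hat f_l\prod_j\chi(l_j/N)\cos(l_j\varphi_j),\qquad \hat f_l=\pi^{-d}\int_{[0,\pi]^d}f(u)\prod_j\cos(l_j\varphi_j)\,d\varphi .
$$
This tapered Chebyshev expansion is a polynomial $\sum_aq_au^a$ of degree less than $N$ in each variable. The operator $\Pi_N$ reproduces polynomials of degree at most $N/2$ in each variable.

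For a multi-index $a$, consider the ordered $|a|$-tuples of distinct indices $k\neq i$. Let $e_i(a)$ be the proportion of tuples in which the first $a_1$ indices satisfy $R_{k1}<R_{i1}$, the next $a_2$ satisfy $R_{k2}<R_{i2}$, and so on. Then $\mathbb E\{e_i(a)\mid U_i\}=U_i^a$. Hence the rank statistic
$$
\tilde T_n(f)=\sum_{i=1}^n\sum_aq_a\,e_i(a)\qquad\text{satisfies}\qquad\mathbb E\,\tilde T_n(f)=n\int\Pi_Nf\,dC.\tag{2.1}
$$

**Theorem 2.3 (Removal of the bias).** *Suppose that Condition 2.1 holds and that $\sqrt n\le N\le n/(36d)$. Then, for every copula $C$,*
$$
\Big|\mathbb E\,\tilde T_n(f)-n\int f\,dC\Big|\le K[f]\,\frac n{N^2},\tag{2.2}
$$
*and, for every configuration of the ranks,*
$$
|\tilde T_n(f)-T_n(f)|\le K[f]\exp(29d^2N^2/n)\log n.\tag{2.3}
$$

If $N^2$ is a small multiple of $n\log n$, the bias is $O(1/\log n)$ uniformly over all copulas, while $\tilde T_n(f)-T_n(f)=o(\sqrt n)$. The next result shows that a logarithmic rate is unavoidable in Theorem 2.3. We do not know the optimal power of the logarithm.

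**Proposition 2.4.** *Let $d=2$ and $f(u,v)=(2v-1)\log u$, which satisfies Condition 2.1. For each $A>0$ there is $c>0$ such that, for all large $n$, every function $W$ of the ranks with $|W|\le n^A$ satisfies*
$$
\sup_C\Big|\mathbb E_CW-n\int f\,dC\Big|\ge\frac c{\log^2n}.
$$

## 3 Applications

### 3.1 Model selection by pseudo-likelihood

Let $\{c_\theta:\theta\in\Theta\}$ be a family of positive copula densities, which need not contain a density of $C$. Put $f_\theta=\log c_\theta$ and $\dot f_\theta=\nabla_\theta f_\theta$, so that $\ell_n(\theta)=T_n(f_\theta)$. Let $\hat\theta$ be a maximizer of $\ell_n$ over $\Theta$. Constants may now depend on the model and on $C$.

**Condition 3.1.** The set $\Theta\subset\mathbb R^p$ is compact and convex. The map $(\theta,u)\mapsto f_\theta(u)$ is smooth for $\theta$ in a neighbourhood of $\Theta$, and $\sup_{\theta\in\Theta}[\partial_\theta^\beta f_\theta]<\infty$ for every multi-index $\beta$.

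**Condition 3.2.** The function $M$ has a unique maximizer $\theta_0$ in $\Theta$. It is an interior point, and $H=-\nabla^2M(\theta_0)$ is positive definite.

The influence function of $T_n(f)$ is
$$
\zeta_f(x)=f(x)+\int J_f(x,u)\,dC(u),\qquad J_f(x,u)=\sum_j\partial_jf(u)\{\mathbf 1(x_j<u_j)-u_j\}.
$$
All operations on vector-valued $f$ are understood coordinatewise. Let $\Sigma$ be the covariance matrix of $\zeta_{\dot f_{\theta_0}}(U_1)$, and let $p^*=\operatorname{tr}(H^{-1}\Sigma)$.

**Theorem 3.3 (Bias of the pseudo-likelihood).** *Under Conditions 3.1 and 3.2,*
$$
\mathbb E\{\ell_n(\hat\theta)-nM(\hat\theta)\}=B_n(f_{\theta_0})+p^*+o(1)=b_n(f_{\theta_0})+O(1),
$$
$$
\mathbb E\,\hat\theta-\theta_0=n^{-1}H^{-1}b_n(\dot f_{\theta_0})+O(1/n).
$$

To estimate $p^*$, let $\Delta_i(f)=T_n(f)-T_{n-1}^{(i)}(f)$, where $T^{(i)}_{n-1}$ is computed from the sample without $X_i$. Put
$$
\hat H=-\frac1n\nabla^2\ell_n(\hat\theta),\qquad\hat\Sigma=\frac1n\sum_i\Delta_i(\dot f_{\hat\theta})\Delta_i(\dot f_{\hat\theta})^\top .
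$$
Let $\hat p=\min\{\operatorname{tr}(\hat H^{-1}\hat\Sigma),\log n\}$ if $\hat H$ is positive definite, and $\hat p=0$ otherwise. Our criterion, to be maximized over the candidate models, is
$$
\mathrm{IC}_n=\tilde T_n(f_{\hat\theta})-\hat p .
$$

**Theorem 3.4 (An asymptotically unbiased criterion).** *Suppose that Conditions 3.1 and 3.2 hold and that $n\le N^2\le n\log n/(116d^2)$. Then*
$$
\mathbb E\,\mathrm{IC}_n-n\,\mathbb EM(\hat\theta)=O(n/N^2),\qquad|\mathrm{IC}_n-\ell_n(\hat\theta)|\le Kn^{1/4}\log n .
$$
*In particular, (1.1) holds whenever $N^2/n\to\infty$, and the error is $O(1/\log n)$ if $N^2$ is of order $n\log n$.*

This is consistent with the divergence found by Grønneberg and Hjort (2014), because our correction is not required to have a finite limit. The theorem is asymptotic, and its constants have not been optimized.

### 3.2 Common copula families

**Proposition 3.5.** *Condition 3.1 holds on compact convex parameter sets for the following families, and for their reflections under $u_j\mapsto1-u_j$:*

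1. *Clayton copulas with $\theta>0$, in any dimension;*
2. *bivariate Gumbel copulas with $\theta>1$;*
3. *Gaussian copulas, and Student copulas with fixed degrees of freedom, in any dimension, with a smoothly parametrized positive definite correlation matrix;*
4. *bivariate Frank copulas.*

The order $\log n$ in Theorem 3.3 is attained even when the model is correct. Below, $\mathrm B$ denotes the beta function.

**Proposition 3.6.** *In the bivariate Clayton model, let $C$ be the Clayton copula with parameter $\theta$, an interior point of $\Theta$. Then*
$$
\mathbb E\{\ell_n(\hat\theta)-nM(\hat\theta)\}=-\kappa(\theta)\log n+O(1),\qquad\mathbb E\,\hat\theta-\theta=\frac{\kappa_1(\theta)}H\,\frac{\log n}n+O(1/n),
$$
*where*
$$
\kappa(\theta)=(\theta+1)(2\theta+1)\{\mathrm B(2+\tfrac1\theta,2)-\mathrm B(2+\tfrac1\theta,2+\tfrac1\theta)\}>0
$$
*and $\kappa_1(\theta)$ is given by (4.8). In particular, $\kappa(1)=3/10$ and $\kappa_1(1)=4/15$.*

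Thus no bounded penalty, Akaike's included, can achieve (1.1) in this model.

## 4 Proofs

We use the following notation. Let $\varphi(t)=2\arcsin\sqrt t$, $\rho(u,v)=\max_j|\varphi(u_j)-\varphi(v_j)|$ and $\sigma=g_*^{1/2}$. For a signed measure $\mu$ on $(0,1)^d$, a point $u\in[0,1]^d$ and $h>0$, put
$$
\mathcal A(\mu;u,h)=\int\Big\{1+\frac{\rho(u,v)}h\Big\}^4\Big\{1+\log^+\frac h{\sigma(v)}\Big\}\,|\mu|(dv).
$$
This quantity measures how well $\mu$ is concentrated near $u$ at scale $h$. Let $P_{r,u}$ be the Taylor polynomial of $f$ of degree $r$ at $u$.

### 4.1 Proof of Theorem 2.2

Let $\mu_u$ be the conditional law of $\hat U_1$ given $U_1=u$. Under $\mu_u$, coordinate $j$ equals $(1+S_j)/(n+1)$, where $S_j=\sum_{k=2}^n\mathbf 1(U_{kj}\le u_j)$ is binomial. Take $h=n^{-1/2}$. Since $\sigma(\hat U_1)\ge h/2$, Lemma 5.3 gives $\mathcal A(\mu_u;u,h)\le K$. Moreover,
$$
\int(v_j-u_j)\,d\mu_u=\frac{1-2u_j}{n+1},\qquad\int(v_j-u_j)(v_k-u_k)\,d\mu_u=\frac{(n-1)\Gamma_{jk}+(1-2u_j)(1-2u_k)}{(n+1)^2}.
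$$
The quantities $|\partial_jf|$ and $|\Gamma_{jk}\partial_j\partial_kf|$ are at most $[f]/g_*$, and $|\partial_j\partial_kf|\le[f]/g_*^2$. For $g_*(u)\ge1/n$, Lemma 5.2(a) with $r=2$ therefore yields
$$
\Big|n\Big\{\int f\,d\mu_u-f(u)\Big\}-\mathcal Lf(u)\Big|\le K[f]\big(n^{-1/2}g_*^{-3/2}+n^{-1}g_*^{-2}\big).
$$
For $g_*(u)<1/n$, Lemma 5.2(b) yields
$$
n\Big|\int f\,d\mu_u-f(u)\Big|\le K[f]\,n\Big(1+\log\frac1{ng_*}\Big).
$$
By Lemma 5.1, each right-hand side has $C$-integral at most $K[f]$ over its region. This proves the first assertion. The second follows from $|\mathcal Lf|\le K[f]/g_*$ and the same lemma. ∎

### 4.2 Proof of Theorem 2.3

In each coordinate, $\Pi_N$ is an integral operator in the angle $\psi=\varphi(v)$, with kernel $V_N(\varphi(u),\psi)$, where
$$
V_N(w,\psi)=\frac1\pi\sum_{l\in\mathbb Z}\chi(l/N)\cos(lw)\cos(l\psi).
$$
For a univariate polynomial $P$ of degree at most $m$, define its Bernstein coefficients $\Lambda_k(P)$ by
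$$
P(z)=\sum_{k=0}^m\Lambda_k(P)\binom mkz^k(1-z)^{m-k}.
$$
The factorial moments of the binomial law show that $\Lambda_k(z^a)=(k)_a/(m)_a$, in falling factorial notation.

Regard $V_N(w,\psi)$ as a polynomial in $z=\sin^2(w/2)$, and write $\Lambda_k(\psi)$ for its Bernstein coefficients. The main step is to show that they are localized.

**Lemma 4.1.** *If $18N\le m$, then, for $0\le k\le m$ and $\psi\in[0,\pi]$,*
$$
|\Lambda_k(\psi)|\le Ke^{14N^2/m}\,N\{1+N|\varphi(k/m)-\psi|\}^{-6}.
$$

*Proof of Theorem 2.3.* Write $\Pi_Nf(u)=\int f\,d\mu$, where $\mu$ has density $\prod_jV_N(\varphi(u_j),\psi_j)$ in the angles. By Lemma 5.4, $\mathcal A(\mu;u,1/N)\le K$. Since $\Pi_N$ reproduces quadratic polynomials, $\int P_{2,u}\,d\mu=f(u)$. Lemma 5.2 gives
$$
|\Pi_Nf-f|\le K[f]\times\begin{cases}(N^2g_*)^{-3/2},&g_*\ge N^{-2},\\ 1+\log\{1/(N^2g_*)\},&g_*<N^{-2}.\end{cases}
$$
By Lemma 5.1, $\int|\Pi_Nf-f|\,dC\le K[f]N^{-2}$. Together with (2.1), this proves (2.2).

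For (2.3), put $m=\lfloor(n-1)/d\rfloor$, so that $m\ge n/(2d)\ge18N$. Let $\nu_k$ be the signed measure on $(0,1)$ with density $\Lambda_k(\psi)$ in the angle. Integrating a univariate function against $\nu_k$ gives the $k$th Bernstein coefficient of its image under $\Pi_N$. In particular, $\nu_k$ has mass $1$ and first moment $k/m$.

Fix the ranks and an index $i$. Choose disjoint $m$-element subsets $I_1,\dots,I_d$ of $\{1,\dots,n\}\setminus\{i\}$ uniformly at random, and write $\mathbb E^*$ for the average over this choice. Let $S_j=\#\{k\in I_j:R_{kj}<R_{ij}\}$. Drawing $a_j$ distinct indices at random from each $I_j$ produces a uniformly distributed tuple, so
$$
e_i(a)=\mathbb E^*\prod_j\frac{(S_j)_{a_j}}{(m)_{a_j}}=\mathbb E^*\prod_j\Lambda_{S_j}(z^{a_j}).
$$
Hence the $i$th summand of $\tilde T_n(f)$ equals $\int f\,d\mu_i$, where $\mu_i=\mathbb E^*(\nu_{S_1}\otimes\dots\otimes\nu_{S_d})$. This measure has mass $1$. Its first moments are $(R_{ij}-1)/(n-1)$, which lie within $1/n$ of $\hat U_{ij}$.

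Take $h=1/(2\sqrt n)$, so that $\sigma(\hat U_i)\ge h$ and $1/h\le2N$. With $S=(S_1,\dots,S_d)$,
$$
1+\rho(\hat U_i,v)/h\le\{1+\rho(\hat U_i,S/m)/h\}\{1+2N\rho(S/m,v)\},
$$
$$
1+\log^+\{h/\sigma(v)\}\le e^{N^2/n}\big[1+\log^+\{1/(N\sigma(v))\}\big].
$$
Each $S_j$ is hypergeometric, so Lemma 5.3 gives $\mathbb E^*\{1+\rho(\hat U_i,S/m)/h\}^4\le K$. Lemmas 4.1 and 5.4(b) now imply
$$
\mathcal A(\mu_i;\hat U_i,h)\le K\exp(14dN^2/m+N^2/n)\le K\exp(29d^2N^2/n).
$$
Apply Lemma 5.2(a) with $r=1$. The linear term contributes at most $d[f]/\{ng_*(\hat U_i)\}$, and therefore
$$
\Big|\int f\,d\mu_i-f(\hat U_i)\Big|\le K[f]\,\frac{\exp(29d^2N^2/n)}{n\,g_*(\hat U_i)} .
$$
Summing over $i$ and using Lemma 5.1 with $t=1/(4n)$ proves (2.3). ∎

*Proof of Lemma 4.1.* For $k\in\{0,m\}$ we have $\Lambda_k(P)=P(k/m)$, and Lemma 5.4(a) applies. Otherwise, put $x=k/m$ and
$$
z_t=\frac{xe^{it}}{1-x+xe^{it}},\qquad\eta=|1-x+xe^{it}|=\{1-4g(x)\sin^2(t/2)\}^{1/2}.
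$$
Insert $z_t$ into the definition of $\Lambda_k$, multiply by $(1-x+xe^{it})^m$, and extract the $k$th Fourier coefficient. This gives
$$
\binom mkx^k(1-x)^{m-k}\,\Lambda_k(P)=\frac1{2\pi}\int_{-\pi}^\pi P(z_t)(1-x+xe^{it})^me^{-ikt}\,dt .
$$
By Stirling's formula, the binomial probability on the left is at least $K^{-1}\{mg(x)\}^{-1/2}$. Thus
$$
|\Lambda_k(P)|\le K\{mg(x)\}^{1/2}\int_{-\pi}^\pi|P(z_t)|\,\eta^m\,dt.\tag{4.1}
$$

Write $z_t=\sin^2\{(a+ib)/2\}$ with $a\in[0,\pi]$ and $b\in\mathbb R$. Then $|z_t|=(\cosh b-\cos a)/2$ and $|1-z_t|=(\cosh b+\cos a)/2$. These moduli also equal $x/\eta$ and $(1-x)/\eta$, so
$$
\cosh b=1/\eta,\qquad\cos a=\cos\varphi(x)\,\cosh b .
$$
It follows that
$$
2\pi^{-2}\{a-\varphi(x)\}^2\le|\cos a-\cos\varphi(x)|\le\cosh b-1=2\sinh^2(b/2).
$$
Since also $|a-\varphi(x)|\le\pi$, we obtain $|a-\varphi(x)|\le\pi|b|$. By Lemma 5.4(a) and $(1+\pi N|b|)^6\le Ke^{N|b|}$,
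$$
|V_N(a+ib,\psi)|\le Ke^{3N|b|}N\{1+N|\varphi(x)-\psi|\}^{-6}.
$$
Finally, $\log\cosh b\ge\min(b^2,|b|)/3$ and $18N\le m$ imply
$$
e^{3N|b|}\eta^{m/2}\le\exp\{3N|b|-\tfrac m6\min(b^2,|b|)\}\le e^{14N^2/m}.
$$
The remaining factor satisfies $\eta^{m/2}\le\exp\{-mg(x)t^2/\pi^2\}$, whose integral is at most $K\{mg(x)\}^{-1/2}$. Substitution into (4.1) proves the lemma. ∎

### 4.3 Proof of Proposition 2.4

We may assume that $W$ is symmetric in the observations. Let $q=\lceil(A+1)\log n\rceil$ and $\delta=q/(20n)$. For $u=\delta\sin^2(t/2)$ with $0<t<\pi$, put
$$
s(u)=\operatorname{sign}\sin(qt)=\frac4\pi\sum_{r\text{ odd}}\frac{\sin(rqt)}r,
$$
and put $s(u)=0$ for $u>\delta$. Since $du=\frac\delta2\sin t\,dt$, the function $s$ is orthogonal to all polynomials of degree at most $q-2$.

The expansion $\log u=\log(\delta/4)-2\sum_{k\ge1}\cos(kt)/k$ shows that, for $j\ge2$, the coefficient of $\sin(jt)$ in $\sin t\,\log u$ is $-2/(j^2-1)$. Therefore
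$$
\Big|\int s(u)\log u\,du\Big|=2\delta\sum_{r\text{ odd}}\frac1{r(r^2q^2-1)}\ge\frac{2\delta}{q^2}.\tag{4.2}
$$
For $|\varepsilon|\le1$, let $C_\varepsilon$ be the copula with density $1+\varepsilon s(u)(2v-1)$. The bias of $W$ under $C_\varepsilon$ is a polynomial $\beta(\varepsilon)=\sum_k\beta_k\varepsilon^k$. We have $|\beta_k|\le n^A(n\delta)^k/k!$ for $k\ge2$, and
$$
\beta_1=n\iint s(u)(2v-1)w(u,v)\,du\,dv-\frac n3\int s(u)\log u\,du,
$$
where $w(u,v)=\mathbb E_{C_0}\{W\mid U_1=(u,v)\}$.

Under independence, the law of the ranks given $U_1=(u,v)$ depends on $u$ only through the binomial law of $R_{11}-1$. Thus $w(\cdot,v)$ is a polynomial of degree at most $n-1$ with Bernstein coefficients bounded by $n^A$. Its $j$th derivative is consequently bounded by $n^A(2n)^j$. On $[0,\delta]$ it differs from a polynomial of degree $q-2$ by at most
$$
n^A(2n\delta)^{q-1}/(q-1)!\le n^Ae^{1-q}\le e/n .
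$$
The first term of $\beta_1$ is therefore $O(\log n/n)$, and (4.2) gives $|\beta_1|\ge1/(40q)$ for large $n$.

Also, $\sum_{k>q}|\beta_k|\le n^A\sum_{k>q}(e/20)^k\le1/n$. Bernstein's inequality states that $|P'(0)|\le q\max_{[-1,1]}|P|$ for polynomials of degree at most $q$. Applying it to $\sum_{k\le q}\beta_k\varepsilon^k$ yields $\max_{[-1,1]}|\beta|\ge1/(40q^2)-1/n$. ∎

### 4.4 Proofs of Theorems 3.3 and 3.4

We need a linearization that holds in all moments. Write $\|\cdot\|_r$ for the $L^r$ norm, and let $u^\circ=(\frac12,\dots,\frac12)$.

**Lemma 4.2.** *Suppose that Condition 2.1 holds. Then*
$$
|\Delta_i(f)-f(u^\circ)|\le K[f]\log n,\qquad|\zeta_f-f(u^\circ)|\le K[f]\log(1/g_*).\tag{4.3}
$$
*For each $r\ge2$ there are $\varepsilon>0$ and $K_r$, not depending on $f$, such that for large $n$*
$$
\|\Delta_i(f)-\zeta_f(U_i)\|_r\le K_r[f]n^{-\varepsilon},\qquad\Big\|T_n(f)-\sum_i\zeta_f(U_i)\Big\|_r\le K_r[f]n^{1/2-\varepsilon}.\tag{4.4}
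$$

*Proof of Theorem 3.3.* By Condition 3.1 and Lemma 5.2, $M$ is smooth and may be differentiated under the integral. Put
$$
G_n=n^{-1/2}(\ell_n-nM),\qquad Z=\nabla G_n(\theta_0),\qquad\Xi=\max_{1\le|\beta|\le2}\sup_\Theta|\partial^\beta G_n| .
$$
Since $\mathbb E\zeta_f(U_1)=\int f\,dC$, Lemma 4.2 shows that each $\|\partial^\beta G_n(\theta)\|_r$ is bounded uniformly in $n$ and $\theta$. The Sobolev inequality $\sup_\Theta|G|^r\le K\int_\Theta(|G|^r+|\nabla G|^r)$, valid for $r>p$, then shows that $\Xi$ has bounded moments of all orders.

Let $\hat t=\sqrt n(\hat\theta-\theta_0)$. By Condition 3.2 and compactness, $M(\theta_0)-M(\theta)\ge|\theta-\theta_0|^2/K$ on $\Theta$. Hence $\ell_n(\hat\theta)\ge\ell_n(\theta_0)$ implies $|\hat t|\le K\Xi$. Moreover,
$$
|\hat t-H^{-1}Z|\le K\Xi^2/\sqrt n.\tag{4.5}
$$
If $\hat\theta$ is interior, this follows by expanding $\nabla\ell_n(\hat\theta)=0$ around $\theta_0$. Otherwise $\sqrt n\le K\Xi$, and (4.5) follows from $|\hat t|+|Z|\le K\Xi$.

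We have $\mathbb EZ=B_n(\dot f_{\theta_0})/\sqrt n$. Taking expectations in (4.5) and applying Theorem 2.2 proves the assertion about $\mathbb E\hat\theta$.

A further Taylor expansion gives
$$
\sqrt n\{G_n(\hat\theta)-G_n(\theta_0)\}=Z^\top H^{-1}Z+O(\Xi^3/\sqrt n).
$$
Since $\int\dot f_{\theta_0}\,dC=0$, Lemma 4.2 gives $\mathbb EZZ^\top=\Sigma+O(n^{-\varepsilon})$ for some $\varepsilon\in(0,1/2)$. Thus
$$
\mathbb E\sqrt n\{G_n(\hat\theta)-G_n(\theta_0)\}=p^*+O(n^{-\varepsilon}).\tag{4.6}
$$
It remains to add $\mathbb E\sqrt nG_n(\theta_0)=B_n(f_{\theta_0})$ and to apply Theorem 2.2. ∎

*Proof of Theorem 3.4.* We first treat $\hat p$. By (4.3),
$$
|\Delta_i(\dot f_{\hat\theta})-\Delta_i(\dot f_{\theta_0})|\le K\Xi n^{-1/2}\log n .
$$
Combined with (4.4) and the finite fourth moments of $\zeta_{\dot f_{\theta_0}}(U_1)$, this yields $\mathbb E|\hat\Sigma-\Sigma|=O(n^{-\varepsilon})$.

Also, $|\hat H-H|\le K\Xi/\sqrt n$. Outside an event of probability $O(1/n)$, the smallest eigenvalue of $\hat H$ is therefore at least half that of $H$. There, for large $n$, we have $|\hat p-p^*|\le K(|\hat\Sigma-\Sigma|+|\hat H-H|)$. Since $0\le\hat p\le\log n$ always, $\mathbb E\hat p=p^*+O(n^{-\varepsilon})$.

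By linearity,
$$
\mathrm{IC}_n-nM(\hat\theta)=\{\tilde T_n(f_{\theta_0})-nM(\theta_0)\}+(\tilde T_n-T_n)(f_{\hat\theta}-f_{\theta_0})+\big[\sqrt n\{G_n(\hat\theta)-G_n(\theta_0)\}-\hat p\big].
$$
The first term has mean $O(n/N^2)$ by (2.2). For the second, note that $[f_{\hat\theta}-f_{\theta_0}]\le K\Xi/\sqrt n$ and $\exp(29d^2N^2/n)\le n^{1/4}$. The deterministic bound (2.3) shows that this term is at most $K\Xi n^{-1/4}\log n$ in absolute value. The third term has mean $O(n^{-\varepsilon})$ by (4.6).

This proves the first assertion. The second follows from (2.3) and $\hat p\le\log n$. ∎

*Proof of Lemma 4.2.* Assume $f(u^\circ)=0$, $[f]\le1$ and $i=n$. For $s,t\in(0,1)$ we have $|\mathbf 1(s<t)-t|\le\min\{1,g(t)/g(s)\}$. Hence
$$
|J_f(x,u)|\le K\big[g_*(u)\max\{g_*(u),g_*(x)\}\big]^{-1/2}.\tag{4.7}
$$
Lemmas 5.1 and 5.2 now give the bound on $\zeta_f$.

Deleting $X_n$ moves each $\hat U_{kj}$, $k<n$, by $-\{\mathbf 1(\hat U_{nj}<\hat U_{kj})-\hat U_{kj}\}/n$. Along this move, $g$ changes by a factor between $1/4$ and $4$ in each coordinate. By the mean value theorem, $\Delta_n(f)=f(\hat U_n)+\sum_{k<n}Y_k$, where
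$$
Y_k=\frac1n\sum_j\partial_jf(\xi_k)\{\mathbf 1(U_{nj}<U_{kj})-\hat U_{kj}\}
$$
for an intermediate point $\xi_k$. Moreover, $n|Y_k|$ obeys the bound (4.7) with $(x,u)=(\hat U_n,\hat U_k)$. Lemmas 5.1 and 5.2 give $|\Delta_n(f)|\le K\log n$, which completes (4.3).

Let $\tau=n^{-1/10}$. Let $E$ be the event that $g_*(U_n)\ge\sqrt\tau$ and $\max_{k,j}|\hat U_{kj}-U_{kj}|\le\tau^4$. The Dvoretzky–Kiefer–Wolfowitz inequality gives $\mathbb P(E^c)\le K\sqrt\tau$. On $E$, for large $n$, the following bounds hold.

- We have $|f(\hat U_n)-f(U_n)|\le K\tau^3$.
- If $g_*(U_k)\ge\tau$, then $|nY_k-J_f(U_n,U_k)|\le K\tau^2$, because the derivatives of order at most two are $O(\tau^{-2})$ near $U_k$.
- If $g_*(U_k)<\tau$, then $g_*(\hat U_k)\le2\tau$. By (4.7) and Lemma 5.1, these $|Y_k|$ sum to at most $K\tau^{1/4}$. The same bound holds for $\int_{\{g_*<\tau\}}|J_f(U_n,u)|\,dC(u)$.

Thus $|\Delta_n(f)-\zeta_f(U_n)|\le K\tau^{1/4}+|Y|$ on $E$, where
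$$
Y=\frac1n\sum_{k<n}J_f(U_n,U_k)\mathbf 1\{g_*(U_k)\ge\tau\}-\int_{\{g_*\ge\tau\}}J_f(U_n,u)\,dC(u).
$$
Given $U_n$, the summands are i.i.d. and bounded by $K/\tau$, so $\|Y\|_r\le K_r/(\tau\sqrt n)$. By (4.3) and Hölder's inequality, the contribution of $E^c$ to the $L^r$ norm is at most $K_r\tau^{1/(4r)}\log n$. This proves the first part of (4.4).

For the second part, we argue as in the Efron–Stein inequality. Put $W=T_n(f)-\sum_i\zeta_f(U_i)$. Subtracting $\Delta_i(f)-\zeta_f(U_i)$ from $W$ leaves a variable that does not depend on $U_i$. The differences $M_i$ of the Doob martingale of $W$ therefore satisfy $\|M_i\|_r\le2K_rn^{-\varepsilon}$. Burkholder's (1973) inequality gives $\|\sum_iM_i\|_r^2\le K_r\sum_i\|M_i\|_r^2$. Finally, $|\mathbb EW|=|B_n(f)|\le K\log n$ by Theorem 2.2. ∎

### 4.5 Proofs of Propositions 3.5 and 3.6

*Proof of Proposition 3.5.* Let $D_j=g_j\partial_j$. The operator $g_j^k\partial_j^k$ is a combination of $D_j,\dots,D_j^k$ with bounded coefficients. It therefore suffices to show that
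$$
|D^\alpha\partial_\theta^\beta f_\theta|\le K_\beta\prod_j(g_j/g_*)^{\alpha_j/2},\qquad1\le|\alpha|\le3 .
$$
Except in the Gaussian case, we show that the left side is bounded. This is clear for Frank copulas, whose log-density is smooth on the closed square. Reflections preserve $[\,\cdot\,]$.

*Clayton.* With $x_j=-\log u_j$, we have $D_j=-(1-e^{-x_j})\,\partial/\partial x_j$ and
$$
\frac{\partial f_\theta}{\partial x_j}=1+\theta-(d\theta+1)\frac{e^{\theta x_j}}{\sum_{k=1}^de^{\theta x_k}-d+1}.
$$
At a point where $x_1$ is the largest coordinate, the fraction equals $t_j/\{\sum_{k=1}^dt_k-(d-1)t_0\}$, where $t_k=e^{\theta(x_k-x_1)}$ and $x_0=0$. At such a point the denominator is at least $1$, and all derivatives of the $t_k$ in $(x,\theta)$ are bounded. The other cases are symmetric.

*Gumbel.* Put $x=-\log u_1$, $y=-\log u_2$, $A=(x^\theta+y^\theta)^{1/\theta}$ and $\gamma(x)=(1-e^{-x})/x$. Then
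$$
f_\theta=x+y-A+(\theta-1)\log(xy)+(1-2\theta)\log A+\log(A+\theta-1).
$$
Since $D_1=-\gamma(x)\,\partial/\partial\log x$,
$$
D_1f_\theta=-(1-e^{-x})\{1-(x/A)^{\theta-1}\}-\gamma(x)\Big\{\theta-1+(x/A)^\theta\Big(1-2\theta+\frac A{A+\theta-1}\Big)\Big\}.
$$
Use the variables $(\log x,\log y,\theta)$. All derivatives of $\log A$ are bounded, as one sees by factoring out the larger of $x$ and $y$. Since $\log(x/A)\le0$ and $\theta-1$ is bounded away from zero, the functions $(x/A)^{\theta-1}$, $(x/A)^\theta$ and $A/(A+\theta-1)$ are bounded together with all their derivatives. The same holds for $e^{-x}$, $\gamma(x)$ and $\gamma(y)$. The operator $D_2$ is treated symmetrically.

*Student and Gaussian.* Let $F$ be the univariate Student or normal distribution function, and put $x_j=F^{-1}(u_j)$. Then $D_j=b(x_j)\,\partial/\partial x_j$ with $b=F(1-F)/F'$. We have $|b^{(k)}(x)|\le K_k(1+|x|)^{\pm1-k}$. The plus sign applies in the Student case, by expansion in powers of $1/x$. The minus sign applies in the Gaussian case, because Mills' ratio equals $\int_0^\infty e^{-xt-t^2/2}dt$.

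Let $R$ be the correlation matrix and $\nu$ the degrees of freedom. Up to a function of $\theta$, the Student log-density is a linear combination of $\log(\nu+x^\top R^{-1}x)$ and the functions $\log(\nu+x_j^2)$. Its derivatives $\partial_x^\alpha\partial_\theta^\beta$ with $\alpha\ne0$ are $O\{\prod_j(1+|x_j|)^{-\alpha_j}\}$, which suffices.

In the Gaussian case, $\partial_\theta^\beta f_\theta$ is a constant plus a quadratic form in $x$. For $k\ge1$, we have $|D_j^kx_j|\le K/(1+|x_j|)$ and $|D_j^kx_j^2|\le K$. Also, $(1+|x_j|)^2$ is comparable to $\log(1/g_j)$. Hence, if $\alpha_j\ge1$,
$$
|D^\alpha\partial_\theta^\beta f_\theta|\le K\frac{1+\max_k|x_k|}{1+|x_j|}\le K\Big\{\frac{\log(1/g_*)}{\log(1/g_j)}\Big\}^{1/2}\le K(g_j/g_*)^{1/2}.\qquad∎
$$

*Proof of Proposition 3.6.* By Lemma 5.2, $c_{\theta'}\le c_\theta\,g_*^{-K|\theta'-\theta|}$, so the identity $\int c_\theta=1$ may be differentiated twice. Condition 3.2 therefore holds, with $\theta_0=\theta$ and $H$ the Fisher information. By Theorem 3.3, it remains to evaluate $b_n(f)$ for $f=f_\theta$ and $f=\dot f_\theta$.

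Denote the arguments by $(u,v)$, and put $s=\log u$, $t=\log v$, $a=1/\theta$, $W=C(u,v)$, $\lambda=(W/u)^\theta$ and $\bar\lambda=(W/v)^\theta$. The derivatives of $f$ in $(s,t)$ are bounded by the preceding proof. Hence
$$
\mathcal Lf=\frac1W\Big\{\frac{\lambda^a}2(\partial_s+\partial_s^2)f+\frac{\bar\lambda^a}2(\partial_t+\partial_t^2)f+(\lambda\bar\lambda)^a\,\partial_s\partial_tf\Big\}+O(1).
$$
Direct differentiation gives
$$
\partial_sf_\theta=(2\theta+1)\lambda-\theta-1,\qquad\partial_s^2f_\theta=-\theta(2\theta+1)\lambda(1-\lambda),\qquad\partial_s\partial_tf_\theta=\theta(2\theta+1)\lambda\bar\lambda,
$$
$$
\partial_\theta\lambda=\lambda W^\theta\log W+a\lambda\{(1-\lambda)\log\lambda-\bar\lambda\log\bar\lambda\},
$$
together with the symmetric formulas.

Under $C$, the variable $P=(u^{-\theta}-1)/(W^{-\theta}-1)$ is uniform and independent of $W$, and $W$ has density $(1+a)(1-w^\theta)$ (Genest and Rivest, 1993). With $Q=1-P$, we have $\lambda=P+W^\theta Q$ and $\bar\lambda=Q+W^\theta P$.

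All the expressions above are Hölder continuous in $(\lambda,\bar\lambda,W)$. Hence $\mathcal Lf=\Psi(P)/W+O(W^{\delta-1})$ for a bounded function $\Psi$ and some $\delta>0$. The sets $\{g_*\ge1/n\}$ and $\{W\ge1/n\}$ differ by a set of probability $O(1/n)$, on which $|\mathcal Lf|\le Kn$. Therefore $b_n(f)=(1+a)\log n\int_0^1\Psi+O(1)$.

Let $\Psi_1(P)$ be the limit of $\partial_sf$ as $W\to0$, and let $\Psi_2(P)$ be the common limit of $\partial_s\partial_tf$ and $-\partial_s^2f$. By symmetry,
$$
\int_0^1\Psi=\int_0^1\big[P^a\Psi_1+\{(PQ)^a-P^a\}\Psi_2\big]\,dP .
$$
For $f=f_\theta$, we have $\Psi_1=(2\theta+1)P-\theta-1$ and $\Psi_2=\theta(2\theta+1)PQ$. The first summand integrates to zero, and the second yields $-\kappa(\theta)$ after multiplication by $1+a$.

For $f=\dot f_\theta$, write $l=\log(P/Q)$. Then $\partial_\theta\lambda\to aPQl$ and $\partial_\theta\bar\lambda\to-aPQl$, which gives
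$$
\kappa_1(\theta)=(1+a)\int_0^1\Big[P^a\{2P-1+(2+a)PQl\}+\{(PQ)^a-P^a\}PQ\{4\theta+1+(2\theta+1)(Q-P)l\}\Big]dP.\tag{4.8}
$$
At $\theta=1$, the two summands integrate to $7/24$ and $-19/120$, so $\kappa_1(1)=4/15$. ∎

## 5 Auxiliary results

**Lemma 5.1.** *Let $\mathbb Q$ be a copula measure or the empirical measure of $\hat U_1,\dots,\hat U_n$. For $0<t\le1/4$ and $a\in\{3/2,2\}$,*
$$
\int_{\{g_*\le t\}}g_*^{-1/2}\,d\mathbb Q\le K\sqrt t,\qquad\int_{\{g_*\le t\}}\Big(1+\log\frac t{g_*}\Big)d\mathbb Q\le Kt,
$$
$$
\int_{\{g_*\ge t\}}g_*^{-1}\,d\mathbb Q\le K\log\frac1t,\qquad\int_{\{g_*\ge t\}}g_*^{-a}\,d\mathbb Q\le Kt^{1-a}.
$$

*Proof.* The margins of $\mathbb Q$ are continuous or discrete uniform, and $g(s)\ge\min(s,1-s)/2$. Hence $\mathbb Q(g_*\le s)\le8ds$ for all $s>0$. Now sum over the sets $\{2^{k-1}t<g_*\le2^kt\}$, $k\in\mathbb Z$. ∎

**Lemma 5.2.** *Under Condition 2.1, $|f-f(u^\circ)|\le K[f]\log(1/g_*)$. Moreover, with $\mathcal A=\mathcal A(\mu;u,h)$:*

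*(a) If $\sigma(u)\ge h$ and $r\in\{1,2\}$, then $\int|f-P_{r,u}|\,d|\mu|\le K[f]\,\mathcal A\,\{h/\sigma(u)\}^{r+1}$.*

*(b) If $\sigma(u)<h$, then $\int|f-f(u)|\,d|\mu|\le K[f]\,\mathcal A\,[1+\log\{h/\sigma(u)\}]$.*

*Proof.* Assume $[f]\le1$ and write $\rho=\rho(u,v)$. We have $du_j/d\varphi_j=\sqrt{g_j}=\frac12\sin\varphi_j$. In the angles, the first derivatives of $f$ are therefore bounded by $1/\sigma$, and $\sigma$ is concave.

Working in the angles, move $u$ and $v$ towards the centre of the cube by the fraction $\lambda=\min(1,\rho)$, and join the two new points by a segment. After a fraction $s$ of the way from $u$ to the centre, $\sigma$ is at least $\max\{\sigma(u),s/2\}$, and likewise for $v$. The joining segment has length at most $\lambda$ in the maximum norm, and $\sigma\ge\lambda/2$ on it. Integrating along this path gives
$$
|f(v)-f(u)|\le K\big[1+\log\{1+\rho/\sigma(u)\}+\log\{1+\rho/\sigma(v)\}\big].\tag{5.1}
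$$
The choice $v=u^\circ$ proves the first claim. Part (b) follows from (5.1) and $\log(1+\rho/\sigma)\le\log(1+\rho/h)+\log^+(h/\sigma)$.

For (a), put $t=\rho/\sigma(u)\le\rho/h$. Since $\sqrt g$ is $\frac12$-Lipschitz in the angle,
$$
|v_j-u_j|\le\{g_jg_*(u)\}^{1/2}\,t(1+t/2).
$$
If $t\le1$, then $g(\xi_j)\ge g_j/4$ for all $j$ and all $\xi$ on the segment from $u$ to $v$. Taylor's theorem gives $|f(v)-P_{r,u}(v)|\le Kt^{r+1}$. If $t>1$, then $|P_{r,u}(v)-f(u)|\le Kt^{2r}$, and we apply (5.1). In both cases,
$$
|f(v)-P_{r,u}(v)|\le Kt^{r+1}(1+\rho/h)\big[1+\log^+\{h/\sigma(v)\}\big].
$$
Substitute $t=(\rho/h)\,h/\sigma(u)$ and integrate. ∎

**Lemma 5.3.** *Let $t\in(0,1)$. Let $S$ be binomial or hypergeometric, with $k\in[n/(2d),n]$ draws and a success proportion within $1/n$ of $t$. If $Y\in[0,1]$ satisfies $|Y-S/k|\le K/n$, then $\mathbb E|\varphi(Y)-\varphi(t)|^4\le K/n^2$.*

*Proof.* The expectation of a convex function of a sum is no larger under sampling without replacement than with replacement (Hoeffding, 1963, Theorem 4). The binomial fourth moment therefore gives, in both cases,
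$$
\mathbb E(Y-t)^4\le K\{g(t)/n+n^{-2}\}^2 .
$$
Since $\varphi'=g^{-1/2}$ and $g$ is concave, $|\varphi(Y)-\varphi(t)|\le2|Y-t|/\sqrt{g(t)}$. We also have $|\varphi(Y)-\varphi(t)|\le\pi|Y-t|^{1/2}$. Use the first bound if $g(t)\ge1/n$, and the second otherwise. ∎

**Lemma 5.4.** *(a) For $a,\psi\in[0,\pi]$ and $b\in\mathbb R$,*
$$
|V_N(a+ib,\psi)|\le Ke^{2N|b|}N(1+N|a-\psi|)^{-6}.
$$
*(b) Suppose that the density of $\mu$ in the angles is bounded in absolute value by $A_0\prod_jN\{1+N|\varphi(x_j)-\psi_j|\}^{-6}$. Then $\mathcal A(\mu;x,1/N)\le KA_0$.*

*Proof.* We have $V_N(w,\psi)=v_N(w-\psi)+v_N(w+\psi)$, where
$$
v_N(y+ib)=\frac1{2\pi}\sum_l\chi_b(l/N)e^{ily},\qquad\chi_b(t)=\chi(t)e^{-Nbt}.
$$
The derivatives of $\chi_b$ up to order six are bounded by $Ke^{2N|b|}$. The trivial bound, combined with six summations by parts, gives
$$
|v_N(y+ib)|\le Ke^{2N|b|}N\{1+N\operatorname{dist}(y,2\pi\mathbb Z)\}^{-6}.
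$$
Both $a-\psi$ and $a+\psi$ lie at distance at least $|a-\psi|$ from $2\pi\mathbb Z$, which proves (a).

For (b), bound the integrand of $\mathcal A$ by the product of its univariate versions. Each resulting factor is at most
$$
\int_0^\pi N\{1+N|\varphi(x_j)-\psi|\}^{-2}\,d\psi+N\int_0^\pi\log^+\frac2{N\sin\psi}\,d\psi\le K.\qquad∎
$$
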